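# A sharp score-based principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a designer can lose by basing approval on submitted scores alone, without type reports or random score requests. The agent privately knows a natural score and an independent gaming ability. Scores may have any number of dimensions, and the falsification cost is an arbitrary metric. Suppose gaming ability has a log-concave density $h$ with distribution function $H$, and let

$$\kappa=\frac{2\sup h-h(0)}{\max_{\gamma>0}\,\{H(\gamma)/\gamma-2h(\gamma)\}}.$$

Once falsification costs are multiplied by $\kappa$, the approval rates of any mechanism are reproduced exactly by a score-based rule under which fewer than 5% of agents falsify. At unchanged costs, score-based rules secure a fraction $1/\kappa$ of the optimal gain from screening. Both statements are best possible for every such distribution. The constant is $4.58$ for exponential gaming ability, and it equals one only when gaming ability is uniform on an interval starting at zero. Under quadratic costs no such constant need exist.

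**Keywords:** mechanism design, falsification, gaming ability, mediation, simple mechanisms.
**JEL classification:** C72; D82.

## 1 Introduction

**Scores and mechanisms.** Lenders, schools and benefit agencies usually decide by applying a published rule to the record an applicant submits. Records can be falsified, and some applicants falsify more easily than others. An agency could respond with a richer procedure. It could ask applicants to describe themselves, draw at random the record that each must produce, and condition its decision on both.

Perez-Richet and Skreta (2024) show that such procedures are canonical when information is partly soft and partly costly to falsify. They ask when a *score-based rule*, which uses only the submitted score, can replace them. Their score-based principle applies to mechanisms whose score requests are deterministic, and they give an example in which random requests do better. Their optimal mechanisms concern one-dimensional scores and a known gaming ability. This leaves open how much mediation is worth when scores are multidimensional and gaming ability is private. We answer that question exactly, in the worst case over environments, for approval decisions with metric costs.

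Section 2 sets out the model. Section 3 shows that every mechanism, however elaborate, obeys a bound on how differently it treats two natural scores.

Section 4 contains the main result. The approval rates of any mechanism can be replicated by a score-based rule if falsification is made $\kappa$ times more costly. The number $\kappa$ depends on the distribution of gaming ability and on nothing else. In particular, it does not depend on the dimension of scores, the prior or the designer's objective. It is of the order of the mean of gaming ability divided by its standard deviation. Mediation can therefore be very valuable only if the designer knows gaming ability fairly precisely.

Section 5 shows that $\kappa$ cannot be lowered, even for linear costs. It identifies the one family of distributions for which score-based rules are always optimal, and shows that the triangle inequality cannot be dropped. Proofs are in the appendix.

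### 1.1 Related literature

**Literature on mechanism design with costly falsification.** Our framework is that of Perez-Richet and Skreta (2024), with gaming ability as the soft component of the type. Perez-Richet and Skreta (2022) derive optimal tests for a one-dimensional state, and Perez-Richet and Skreta (2023) optimize over falsification-proof mechanisms. Li and Qiu (2026) allocate among several agents with one-dimensional types and a known marginal cost. Kephart and Conitzer (2016) relate truthful reporting to triangle inequalities on costs. With hard evidence, the usefulness of random requests goes back to Glazer and Rubinstein (2004). We quantify their worst-case value when evidence can be falsified.

**Literature on gaming and strategic classification.** Private gaming ability was introduced by Frankel and Kartik (2019). Frankel and Kartik (2022) and Ball (2025) study design with linear rules. Following Hardt et al. (2016), Braverman and Garg (2020) study randomized classifiers, which are score-based rules. They observe that subadditive costs make the agent's payoff Lipschitz in the natural score, and we use this observation. Qiu and Shan (2025) study tests of multidimensional attributes. Our benchmark, by contrast, is the set of all mechanisms.

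**Literature on simple mechanisms.** The replication result is in the spirit of Bulow and Klemperer (1996), with costlier falsification in place of an extra bidder. The payoff guarantee is in the spirit of Hartline and Roughgarden (2009). The envelope formula of Section 3 is standard in screening, including screening by money burning (Hartline and Roughgarden, 2008).

## 2 Model

A designer approves or rejects an agent of type $(s,\gamma)$. The natural score $s$ belongs to a finite set $S$ and has prior $f$, which need not have full support. The gaming ability $\gamma>0$ is independent of $s$. Approval is worth $1$ to the agent, and submitting the score $a\in S$ costs him $c(a,s)/\gamma$.

Except in Section 5.2, $c$ is a metric on $S$. Examples are any norm on $\mathbb R^d$, the number of falsified attributes, and any increasing concave function of a distance that vanishes at zero.

Gaming ability has distribution function $H$, and $\bar H=1-H$. Its density $h$ is right-continuous on $[0,\infty)$ and of bounded variation. Let $\nu=-dh$ be the signed measure on $(0,\infty)$ with $\nu((\gamma,\infty))=h(\gamma)$, and put

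$$T=|\nu|((0,\infty)),\qquad M=\sup h .$$

If $h$ is log-concave, then $T=2M-h(0)$.

**Mechanisms.** In a direct recommendation mechanism, the agent sends a report and receives a random score request together with an approval probability. He then submits the requested score or walks away.

We allow any procedure in which participation is voluntary and at most one score is submitted. Each strategy in such a procedure induces a *plan* $(P,\rho)$, consisting of an approval probability $P$ and a subprobability distribution $\rho$ over submitted scores. The set of plans is the same for all types and contains $(0,0)$. Each type chooses a plan that maximizes $P-\sum_a\rho(a)c(a,s)/\gamma$, and we assume that a maximizer exists.

A *score-based rule* is a function $q:S\to[0,1]$. The agent chooses a score $a$ and is approved with probability $q(a)$.

**The designer.** The *approval rate* $y(s)$ is the probability that an agent with natural score $s$ is approved, averaged over $\gamma$. Approving this agent is worth $v(s)\in\mathbb R$ to the designer. Her *gain from screening* is

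$$\sum_s f(s)v(s)y(s)-\max\Big\{0,\sum_s f(s)v(s)\Big\}.$$

Let $W^*(c)$ be its supremum over all mechanisms, and $W^{sb}(c)$ its supremum over score-based rules.

## 3 General mechanisms

Define the agent's rent, measured in units of cost, for all $\gamma\ge0$ by

$$V(s,\gamma)=\sup_{(P,\rho)}\Big\{\gamma P-\sum_a\rho(a)c(a,s)\Big\}.$$

**Lemma 1 (Rents and approval rates).** *In any mechanism:*

1. *$V(s,\cdot)$ is convex and nondecreasing, and $V(s,0)=0$. Type $(s,\gamma)$ is approved with probability $\partial_\gamma V(s,\gamma)$ for all but countably many $\gamma$.*
2. *$|V(s,\gamma)-V(t,\gamma)|\le c(s,t)$.*
3. *Approval rates satisfy*

$$y(s)-y(t)=\int\big[V(s,\gamma)-V(t,\gamma)\big]\,\nu(d\gamma)\le T\,c(s,t).\tag{1}$$

*If $h$ is log-concave, then also $y(s)=\int V(s,\gamma)\,\nu(d\gamma)$.*

By part 1, approval rates do not depend on how the agent breaks ties. To approach the bound in (1), a mechanism must give $s$ the largest possible rent advantage over $t$ where $h$ falls, and the largest possible disadvantage where $h$ rises. We show in Section 5 that random requests can do this.

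## 4 Score-based mechanisms

Define

$$\lambda=\sup_{\gamma>0}\Big\{\frac{H(\gamma)}{\gamma}-2h(\gamma)\Big\},\qquad \kappa=\frac{T}{\lambda}.\tag{2}$$

Since $h$ is integrable, $\liminf_{\gamma\to\infty}\gamma h(\gamma)=0$, so $\lambda>0$. Also $\lambda\le M\le T$, so $\kappa\ge1$. If $h$ is log-concave, the supremum is attained at some $\gamma_0$ (Lemma 2 in Appendix B).

**Theorem 1 (Sharp score-based principle).** *Let $h$ be log-concave and $K\ge\kappa$. Take any metric $c$ and any mechanism, with approval rates $y$ under cost $c$. There is a score-based rule whose approval rates under cost $Kc$ are exactly $y$. Under this rule every agent with $\gamma<\gamma_0$ submits his natural score, and $H(\gamma_0)>21/22$.*

The constant has a simple reading. The numerator $T$ bounds the difference in approval rates that a mechanism can create per unit of cost. The denominator is the difference that a score-based rule can be sure to create. A rule with slope $1/\gamma_0$ deters all agents below $\gamma_0$, and among them it creates the difference $H(\gamma_0)/\gamma_0$. More able agents may move to other scores. At worst they reverse the rent advantage from $+1$ to $-1$ per unit of cost, which subtracts $2h(\gamma_0)$.

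The proof must make these pairwise comparisons hold simultaneously while hitting $y$ exactly. It must also keep $q$ nonnegative, although scores with $q=0$ still obtain approval by falsifying.

**Implications.** The designer can either raise falsification costs or accept a bounded loss.

**Corollary 1.** *If $h$ is log-concave, then for every metric, prior and value function,*

$$W^{sb}(\kappa c)\ge W^*(c)\qquad\text{and}\qquad W^{sb}(c)\ge W^*(c)/\kappa .$$

The first inequality is immediate. It extends to any objective or constraint that depends only on approval rates, such as a capacity constraint in a large population.

For the second, let $q$ replicate $y$ under cost $\kappa c$. Put $b=1-1/\kappa$ if $\sum_s f(s)v(s)>0$, and $b=0$ otherwise. Under cost $c$, the rule $b+q/\kappa$ induces the same choices as $q$ does under $\kappa c$. Its approval rates are $b+y/\kappa$, so its gain is $1/\kappa$ times that of $y$.

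**Remark 1 (Computing the rule).** Take $K=\kappa$. The rule in Theorem 1 solves $q=y-D(q)$, where

$$D(q)(s)=\int_{(\gamma_0,\infty)}\max_a\big\{\gamma[q(a)-q(s)]-\kappa c(a,s)\big\}\,\nu(d\gamma).$$

Each target approval rate is thus discounted by what falsification will add to it. By Lemma 2, $D$ is a contraction in the supremum norm, with modulus at most $2[\bar H(\gamma_0)+\gamma_0h(\gamma_0)]<2/5$. Iteration therefore finds the rule.

### 4.1 Illustrative examples

Rescaling gaming ability does not change $\kappa$. The table evaluates (2), with decimals rounded.

| Gaming ability | $\kappa$ | Share that may falsify, $\bar H(\gamma_0)$ |
|---|---|---|
| Uniform on $[0,\Gamma]$ | $1$ | $0$ |
| Density $2(1-\gamma)$ on $[0,1]$ | $2$ | $0$ |
| Half-normal | $2.44$ | $0.9\%$ |
| Exponential | $4.58$ | $4.0\%$ |
| Uniform on $[a,b]$, $a>0$ | $2b/(b-a)$ | $0$ |

The last row suggests that $\kappa$ is large when gaming ability is nearly known. This holds in general.

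**Proposition 1 (Dispersion).** *Let $h$ be log-concave with mean $\mu$ and standard deviation $\sigma$. Then*

$$\frac{\mu}{\sqrt{12}\,\sigma}\le\kappa\le\frac{50\,\mu}{\sigma},$$

*and $\kappa/(2\mu M)\to1$ as $\sigma/\mu\to0$.*

## 5 The value of mediation

### 5.1 Linear cost

The next result does not require log-concavity.

**Theorem 2 (Tightness).** *Let $h$ have bounded variation and let $\epsilon>0$. There are a finite set $S\subset\mathbb R^d$ with cost $c(a,s)=\|a-s\|_1$, a prior, and values $v(s)\in\{-1,1\}$ such that $W^*(c)>0$ and*

$$W^{sb}(Kc)\le K\Big(\frac1\kappa+\epsilon\Big)W^*(c)\qquad\text{for all }K>0 .$$

For every log-concave $h$, Theorems 1 and 2 give

$$\inf\frac{W^{sb}(c)}{W^*(c)}=\frac1\kappa ,$$

where the infimum is over all metrics, priors and values with $W^*(c)>0$. They also show that $\kappa$ is the smallest cost multiplier that always permits replication.

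In the example, one undeserving score lies at the origin. Each deserving score has its own attribute, and these attributes have very different magnitudes. The mechanism occasionally requests a distant score, with a probability that depends on the report. This acts as an ordeal tailored to the reported natural score, and it serves all magnitudes at once. A score-based rule can beat the slope $\lambda$ by a given margin at only a few of them.

**Corollary 2 (Exact score-based principle).** *Let $h$ have bounded variation. Then $W^{sb}(c)=W^*(c)$ for all metrics, priors and values if and only if gaming ability is uniform on some interval $[0,\Gamma]$. In that case an optimal mechanism is the falsification-proof rule that maximizes $\sum_s f(s)v(s)q(s)$ subject to $0\le q\le1$ and $|q(s)-q(t)|\le c(s,t)/\Gamma$.*

### 5.2 Quadratic cost

Without the triangle inequality the multiplicative guarantee fails, although an additive one remains.

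**Proposition 2.** *Let $c=d^2$, where $d$ is a metric on $S$.*

1. *Let gaming ability be exponential. For each $K>0$, the ratio $W^{sb}(Kc)/W^*(c)$ can be arbitrarily close to zero, even when $S$ consists of five points on a line.*
2. *Let $h$ be log-concave with mean $\mu$, and put $\Lambda=2\int\sqrt\gamma\,|\nu|(d\gamma)$. If a mechanism has approval rates $y$ under cost $c$, then under cost $Kc$ the rule $q=y$ has approval rates between $y$ and $y+\mu\Lambda^2/K$.*

**Remark 2 (Scope).** Theorem 1 uses symmetry of the cost and independence of $s$ and $\gamma$. It replicates the approval rate of each natural score, and not that of each pair $(s,\gamma)$. It therefore does not cover designers who value gaming ability directly or who internalize falsification costs.

## Appendix A. Proof of Lemma 1

The function $V(s,\cdot)$ is a supremum of affine functions with slopes in $[0,1]$ and nonpositive intercepts. One of them is identically zero. The approval probability of an optimal plan is a subgradient of $V(s,\cdot)$. This gives part 1.

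Part 2 follows from $|c(a,s)-c(a,t)|\le c(s,t)$ and $\sum_a\rho(a)\le1$.

For part 3, integrate $y(s)-y(t)=\int\partial_\gamma[V(s,\gamma)-V(t,\gamma)]h(\gamma)\,d\gamma$ by parts. The rent difference is bounded and vanishes at $0$, and $h$ vanishes at infinity, so there are no boundary terms. If $h$ is log-concave, then $\int\gamma\,|\nu|(d\gamma)<\infty$, and the same computation applies to $V(s,\cdot)$ alone. ∎

Part 1 and the equality in (1) do not use the triangle inequality. We also record that

$$\int_{(0,x]}\gamma\,\nu(d\gamma)=H(x)-xh(x).\tag{3}$$

## Appendix B. Proof of Theorem 1

A log-concave density is bounded and unimodal, has all moments, and has a nondecreasing hazard rate (see Bagnoli and Bergstrom, 2005). Let $\gamma_M$ be such that $h$ is nondecreasing on $[0,\gamma_M)$ and nonincreasing on $[\gamma_M,\infty)$.

### B.1 The cutoff

**Lemma 2.** *The supremum in (2) is attained at some $\gamma_0\ge\gamma_M$. Write $H_0=H(\gamma_0)$, $\bar H_0=1-H_0$ and $\tau=2\gamma_0h(\gamma_0)/H_0$, so that $\lambda=(1-\tau)H_0/\gamma_0$. Then*

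$$\tau<\frac27,\qquad \bar H_0\le\frac{\tau^2}{2-\tau}H_0,\qquad M\bar H_0\le h(\gamma_0).\tag{4}$$

*In particular, $\bar H_0<1/22$.*

*Proof.* Below $\gamma_M$ we have $H(\gamma)/\gamma\le h(\gamma)$, so the maximand is nonpositive. From $\gamma_M$ on it is upper semicontinuous, and it tends to $0$ at infinity. If $\gamma_M=0$, it tends to $-h(0)$ at zero. As $\lambda>0$, the supremum is attained at some $\gamma_0\ge\gamma_M$.

If $h(\gamma_0)=0$, then $\tau=\bar H_0=0$ and (4) holds. Otherwise $\gamma_0$ is interior to the support. Optimality and log-concavity give, for the one-sided derivatives,

$$h'_-(\gamma_0)\le\frac{h(\gamma_0)-H_0/\gamma_0}{2\gamma_0}\le h'_+(\gamma_0)\le h'_-(\gamma_0).$$

Hence $h'(\gamma_0)/h(\gamma_0)=-u/\gamma_0$, where $u=1/\tau-1/2>0$. By log-concavity,

$$h(\gamma)\le h(\gamma_0)e^{-u(\gamma-\gamma_0)/\gamma_0}\qquad\text{for all }\gamma .$$

Integrating over $[\gamma_0,\infty)$ gives $\bar H_0\le\gamma_0h(\gamma_0)/u$, which is the second inequality in (4).

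Integrating over $[0,\gamma_0]$ gives $1+2u\le(e^u-1)/u$, that is, $(e^u-1-u)/u^2\ge2$. The left side is increasing and is below $2$ at $u=3$. So $u>3$ and $\tau<2/7$.

Finally, the monotone hazard rate gives $h(\gamma_0)/\bar H_0\ge h(\gamma)$ for all $\gamma\le\gamma_0$, which is the third inequality. The first two give $\bar H_0<H_0/21$. ∎

### B.2 A lower bound on approval rates

Let $\hat h$ equal $M$ below $\gamma_M$ and $h$ from $\gamma_M$ on. It is nonincreasing and log-concave. Put

$$G(x)=\int_x^\infty\hat h(\gamma)\,d\gamma,\qquad Z=G(0),\qquad \omega=Z/\kappa .$$

The next lemma says that a mechanism cannot often approve a score $a$ while almost never approving a nearby score $s$.

**Lemma 3.** *In any mechanism, if $x>0$ and $Z\,c(a,s)\le x\,y(a)$, then $y(a)G(x)\le Z^2y(s)$.*

*Proof.* Let $\hat\nu=-d\hat h\ge0$, and define

$$Y(t)=\int V(t,\gamma)\,\hat\nu(d\gamma)=\int\partial_\gamma V(t,\gamma)\,\hat h(\gamma)\,d\gamma .$$

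Since $\hat h\ge h$, we have $Y(t)\ge y(t)$. Since $h/\hat h$ is nondecreasing, the density $h$ stochastically dominates $\hat h/Z$. As $\partial_\gamma V$ is nondecreasing, it follows that $Y(t)\le Zy(t)$.

The measure $\gamma\,\hat\nu(d\gamma)$ has total mass $Z$ and puts mass $G(x)+x\hat h(x)$ on $(x,\infty)$. The function $V(a,\gamma)/\gamma$ is nondecreasing, so its average over $(x,\infty)$ under this measure is at least its overall average $Y(a)/Z$. Using $V(s,\gamma)\ge\max\{0,V(a,\gamma)-c(a,s)\}$,

$$Zy(s)\ge Y(s)\ge\frac{y(a)}{Z}\big[G(x)+x\hat h(x)\big]-c(a,s)\hat h(x)\ge\frac{y(a)}{Z}G(x).\qquad∎$$

**Lemma 4.** *With the integrand taken to be zero where $h=0$,*

$$Z^2\int_{\gamma_0}^\infty\frac{h(\gamma)}{G(\omega\gamma)}\,d\gamma\le1 .$$

*Proof.* We may assume $h(\gamma_0)>0$, so that $\tau>0$. Put $\beta=1-h(0)/M\in[0,1]$. Then

$$T=(1+\beta)M,\qquad Z=1+\int_0^{\gamma_M}(M-h)\le1+\beta M\gamma_0 .$$

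Because $H_0/\gamma_0\le M$, we get $ZH_0/\gamma_0\le M+\beta M=T$. Therefore $\omega=Z\lambda/T\le1-\tau$.

The ratio $k=\hat h/G$ is nondecreasing by log-concavity. For $\gamma>\gamma_0$ interior to the support,

$$-\frac{d}{d\gamma}\frac{G(\gamma)}{G(\omega\gamma)}=\frac{G(\gamma)}{G(\omega\gamma)}\big[k(\gamma)-\omega k(\omega\gamma)\big]\ge\tau\,\frac{h(\gamma)}{G(\omega\gamma)} .$$

The integral in the lemma is therefore at most $\bar H_0/[\tau G(\omega\gamma_0)]$. Next,

$$G(\omega\gamma_0)\ge Z-M\omega\gamma_0=Z\Big[1-\frac{(1-\tau)H_0}{1+\beta}\Big]\ge Z\Big[\bar H_0+\frac{\beta+\tau}{2}H_0\Big].$$

It remains to show that $Z\bar H_0\le\tau\big[\bar H_0+(\beta+\tau)H_0/2\big]$. By (4), we have $(1-\tau)\bar H_0\le\tau^2H_0/2$ and $M\gamma_0\bar H_0\le\tau H_0/2$. Thus

$$Z\bar H_0\le\bar H_0+\beta M\gamma_0\bar H_0\le\tau\bar H_0+\frac{\tau^2H_0}{2}+\frac{\beta\tau H_0}{2}.\qquad∎$$

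### B.3 Construction of the rule

Lemma 3 and the argument below use the original mechanism only through Lemma 1. The conclusions of Lemma 1 remain true if $c$ is replaced by the larger metric $(K/\kappa)c$. We may therefore assume $K=\kappa$.

For $q\in[0,1]^S$, the rents and approval rates under cost $\kappa c$ are

$$V_q(s,\gamma)=\max_a\{\gamma q(a)-\kappa c(a,s)\},\qquad y_q(s)=\int V_q(s,\gamma)\,\nu(d\gamma).$$

The map $q\mapsto y_q$ is continuous. Also $y_q\ge q$, because no agent moves to a score with a lower approval probability. Hence

$$\Psi(q)(s)=\max\Big\{0,\ \ \max_{a\ne s}\Big[q(a)-\frac{\kappa c(a,s)}{\gamma_0}\Big],\ \ q(s)+y(s)-y_q(s)\Big\}$$

defines a continuous map of $[0,1]^S$ into itself. By Brouwer's theorem it has a fixed point $q$.

The second entry of the maximum gives $q(a)-q(s)\le\kappa c(a,s)/\gamma_0$ for all $a$ and $s$. So agents with $\gamma<\gamma_0$ submit their natural scores, and $V_q(s,\gamma)=\gamma q(s)$ for $\gamma\le\gamma_0$. The third entry gives $y_q\ge y$.

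Suppose that $y_q(s)>y(s)$ for some $s$. Among all such scores, choose one with the largest $q(s)$. Then

$$q(a)>q(s)\quad\Longrightarrow\quad y(a)=y_q(a)\ge q(a).\tag{5}$$

At $s$ the third entry is strictly below $q(s)$, so one of the first two equals $q(s)$.

*Case 1: $q(a)-q(s)=\kappa c(a,s)/\gamma_0$ for some $a\ne s$.* The difference $V_q(a,\gamma)-V_q(s,\gamma)$ equals $\kappa c(a,s)\gamma/\gamma_0$ for $\gamma\le\gamma_0$. For larger $\gamma$ it is at least $-\kappa c(a,s)$. On $(\gamma_0,\infty)$ the measure $\nu$ is nonnegative and has mass $h(\gamma_0)$. By (3) and (1),

$$y_q(a)-y_q(s)\ge\kappa c(a,s)\Big[\frac{H_0}{\gamma_0}-2h(\gamma_0)\Big]=Tc(a,s)\ge y(a)-y(s).$$

By (5), $y_q(a)=y(a)$. Hence $y_q(s)\le y(s)$, a contradiction.

*Case 2: $q(s)=0$.* Types $(s,\gamma)$ with $\gamma<\gamma_0$ are rejected. Suppose a type $(s,\gamma)$ with $\gamma>\gamma_0$ and $h(\gamma)>0$ submits a score $a$ with $q(a)>0$. Optimality and (5) give

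$$\kappa c(a,s)\le\gamma q(a)\le\gamma y(a).$$

Lemma 3 then applies with $x=\omega\gamma$, and yields $q(a)\le y(a)\le Z^2y(s)/G(\omega\gamma)$. Averaging over $\gamma$ and using Lemma 4 gives $y_q(s)\le y(s)$, again a contradiction.

Hence $y_q=y$. Lemma 2 gives $H(\gamma_0)>21/22$. ∎

## Appendix C. Proof of Proposition 1

We use two known bounds for log-concave densities on $[0,\infty)$:

- $1/12\le M^2\sigma^2\le1$ (Bobkov and Chistyakov, 2015).
- $\bar H(\gamma)\ge e^{-\gamma/\mu}$ for $\gamma<\mu$, a consequence of the monotone hazard rate (Barlow and Proschan, 1975).

The second bound implies $H(\gamma)\le\gamma/\mu$ for all $\gamma$. Hence $\lambda\le1/\mu$ and $h(0)\le1/\mu$. Averaging the maximand of (2) over $[x,x']$ gives

$$\lambda\ge\frac{H(x)\log(x'/x)-2\bar H(x)}{x'-x}.$$

With $x=6\mu$ and $x'=12\mu$, Markov's inequality yields $\lambda\ge1/(25\mu)$. Since $M\le T\le2M$, both bounds on $\kappa$ follow.

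Now let $\xi=\sigma/\mu\to0$, and take $x=\mu(1+\sqrt\xi)$ and $x'=\mu(1+2\sqrt\xi)$. Chebyshev's inequality gives $\bar H(x)\le\xi$, so $\mu\lambda\to1$. Moreover $h(0)/M\le\sqrt{12}\,\xi$, so $T/(2M)\to1$. ∎

## Appendix D. Proof of Theorem 2 and Corollary 2

Fix an integer $n$ and a small $\varepsilon>0$. The parameters $L>\delta>0$ are chosen in D.2. In $\mathbb R^{n+1}$ with unit vectors $e_k$, let $S$ consist of

$$o=0,\qquad s_k=r_ke_k\ \text{ with }\ r_k=\delta\varepsilon^k\ \ (k=1,\dots,n),\qquad z=Le_{n+1}.$$

Write $r_s=\|s\|_1$. Then $c(s,t)=r_s+r_t$ for $s\ne t$.

Give $o$ probability $1/2$ and value $-1$. Give the scores $s_k$ value $1$ and total probability $1/2$, in proportion to $1/r_k$. The score $z$ has probability zero. The gain from screening is then a fixed positive multiple of

$$J(y)=\frac1n\sum_{k=1}^n\frac{y(s_k)-y(o)}{r_k}.$$

### D.1 Score-based rules

We show that, for any $L$ and $\delta$, every score-based rule under cost $Kc$ satisfies

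$$J\le K\big(\lambda+2\varepsilon T+3T/n\big).\tag{6}$$

Fix a rule $q$ with rent function $V$, and let $N(\gamma)=V(o,\gamma)$. Since $c(a,s_k)=c(a,o)+r_k$ for $a\ne s_k$,

$$V(s_k,\gamma)=\max\{\gamma q(s_k),\,N(\gamma)-Kr_k\}.$$

Define

$$\phi_k(\gamma)=\frac{\gamma q(s_k)-N(\gamma)}{Kr_k},\qquad \psi_k=\max\{\phi_k,-1\}.$$

By (1), $J=(K/n)\sum_k\int\psi_k\,d\nu$.

Each $\phi_k$ is concave and satisfies $\phi_k(0)=0$. Also $\phi_k\le1$, because an agent at $o$ can submit $s_k$. So there is $g_k\in(0,\infty]$ such that $\psi_k=\phi_k\in[-1,1]$ up to $g_k$, and $\psi_k=-1$ beyond $g_k$.

For $k<n$, choose $j>k$ with the largest $g_j$, and put $x_k=\min\{g_k,g_j\}$. The intervals $I_k=(x_k,g_k]$ are pairwise disjoint. Indeed, a nonempty $I_k$ runs from $\max_{i>k}g_i$ to $\max_{i\ge k}g_i$.

The function $\phi_k-(r_j/r_k)\phi_j$ is linear, because $N$ cancels. Write it as $\alpha\gamma$. As $r_j/r_k\le\varepsilon$,

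$$|\psi_k(\gamma)-\alpha\gamma|\le\varepsilon\qquad\text{for }\gamma\le x_k .$$

If $x_k=\infty$, this forces $\alpha=0$, and $\int\psi_k\,d\nu\le\varepsilon T$.

Otherwise $b=\alpha x_k/(1+\varepsilon)$ lies in $[-1,1]$. Let $\tilde\psi$ equal $b\gamma/x_k$ on $(0,x_k]$ and $-1$ afterwards. Then $|\psi_k-\tilde\psi|$ is at most $2\varepsilon$ outside $I_k$ and at most $2$ on $I_k$. By (3),

$$\int\tilde\psi\,d\nu=b\Big[\frac{H(x_k)}{x_k}-h(x_k)\Big]-h(x_k)\le\max\Big\{\frac{H(x_k)}{x_k}-2h(x_k),\,-\frac{H(x_k)}{x_k}\Big\}\le\lambda .$$

In both cases, $\int\psi_k\,d\nu\le\lambda+2\varepsilon T+2|\nu|(I_k)$. Summing over $k<n$ and using $\int\psi_n\,d\nu\le T$ gives (6).

### D.2 A mechanism with random requests

Choose continuity points $0<\gamma_1<\dots<\gamma_m$ of $h$ as follows. Put $\Delta_j=h(\gamma_j)-h(\gamma_{j+1})$ for $j<m$ and $\Delta_m=h(\gamma_m)$, and require

$$\sum_{j=1}^m|\Delta_j|>T-\varepsilon .$$

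Let $\zeta_j$ be the sign of $\Delta_j$, and let $\zeta_0=0$. Set $\theta=1-\varepsilon$ and $L=\gamma_1/3$. For $j=0,\dots,m$ and $t\in S\setminus\{z\}$, define

$$p_j=\tfrac12+j\eta,\qquad B_j=\eta(\gamma_1+\dots+\gamma_j),\qquad \pi_j(t)=\frac{B_j-\theta\zeta_jr_t}{L}.$$

Fix $\eta>0$ so small that $p_m\le1$ and $B_m/L<\varepsilon$. Note that $B_j/L\ge3j\eta$. For all small $\delta$, we therefore have

$$2j\eta\le\pi_j(t)<1-\theta(1+\delta/L).\tag{7}$$

The agent reports a pair $(j,t)$. The mechanism requests $z$ with probability $\pi_j(t)$, and requests $t$ otherwise. If the agent complies, he is approved with probability $p_j$. Consider a type $(s,\gamma)$ with $s\ne z$.

*Walking away does not help.* A plan that refuses $z$ yields at most $(1-2j\eta)(\frac12+j\eta)\le\frac12$. The report $(0,s)$ already yields $\frac12$. Refusing $t$ while accepting $z$ is no better than accepting both or refusing both, since $c(t,s)\le c(z,s)$.

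*Misreporting the natural score does not help.* Reporting $(j,t)$ with $t\ne s$ instead of $(j,s)$, and complying, changes the rent by

$$\theta\zeta_j(r_t-r_s)(1+r_s/L)-(1-\pi_j(t))(r_t+r_s).$$

This is negative by (7).

It follows that

$$V(s,\gamma)=\max_j\{\gamma p_j-B_j+\chi_j(s)r_s\},\qquad \chi_j(s)=\theta\zeta_j-\pi_j(s).$$

Option $j$ overtakes option $j-1$ at $\gamma_j-[\chi_j(s)-\chi_{j-1}(s)]r_s/\eta$. For small $\delta$ these thresholds increase in $j$, so

$$y(s)=\frac12+\eta\sum_{j=1}^m\bar H\Big(\gamma_j-\frac{[\chi_j(s)-\chi_{j-1}(s)]\,r_s}{\eta}\Big).$$

Let $\delta\to0$ and sum by parts, using $\chi_0=0$. For every $k$,

$$\frac{y(s_k)-y(o)}{r_k}\longrightarrow\sum_{j=1}^m\Big(\theta\zeta_j-\frac{B_j}{L}\Big)\Delta_j\ge(1-2\varepsilon)(T-\varepsilon).$$

So $J\ge(1-3\varepsilon)(T-\varepsilon)$ for small $\delta$. Comparing with (6), and taking $\varepsilon$ small and $n$ large, proves Theorem 2. ∎

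### D.3 Proof of Corollary 2

For the uniform distribution on $[0,\Gamma]$ we have $T=\lambda=1/\Gamma$, so $\kappa=1$. By (1), the approval rates of every mechanism satisfy the stated constraints. Conversely, any rule satisfying those constraints is falsification-proof and so has approval rates $q$.

Now suppose score-based rules are always optimal. Theorem 2 gives $\kappa=1$, that is, $\lambda=M=T$. The equality $M=T$ forces $\nu\ge0$, so $h$ is nonincreasing and $h(0)=M$.

The equality $\lambda=M$ gives a sequence $x_i$ with $H(x_i)/x_i\to M$ and $h(x_i)\to0$. This sequence is bounded and bounded away from zero, so it has a limit point $\Gamma>0$. Then $H(\Gamma)=M\Gamma$, so $h=M$ below $\Gamma$. By monotonicity, $h=0$ above $\Gamma$. ∎

## Appendix E. Proof of Proposition 2

*Part 1.* Let $h(\gamma)=e^{-\gamma}$ and $S=\{-1,-\delta,0,\delta,2\}$. Give the three middle scores probabilities $\frac14,\frac12,\frac14$ and values $1,-1,1$. The gain is one quarter of the second difference $y(-\delta)-2y(0)+y(\delta)$.

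Offer the following options, for each middle score $t$:

- a request for $t$, with approval probability $\frac12$;
- a request for $-1$, with approval probability $\frac58$;
- a request for $2$ with probability $\frac14$ and for $t$ otherwise, with approval probability $\frac58$.

Refusing a distant request yields at most $\frac34\cdot\frac58<\frac12$. Hence, for each middle score $s$,

$$y(s)=\tfrac12+\tfrac18\exp\big(-8\min\{(s+1)^2,\,(s-2)^2/4\}\big).$$

The second difference is $3e^{-8}\delta+O(\delta^2)$.

Now take any rule $q$ under cost $Kc$, and let $\bar q$ be its maximum over the middle scores. At those scores, the rent is within $4K\delta^2$ of

$$\max\{\gamma\bar q,\ \ \gamma q(-1)-K(1+2s),\ \ \gamma q(2)-K(4-4s)\}.$$

The second difference of this expression in $s$ is at most $6K\delta$. It is zero unless two of the three terms coincide at some $s\in[-\delta,\delta]$. That confines $\gamma$ to at most three intervals of the form $[x(1-2\delta),x(1+2\delta)]$. Each has $\nu$-measure $O(\delta)$, uniformly in $x$. By the equality in (1), the gain is $O(\delta^2)$, uniformly in $q$. Letting $\delta\to0$ proves the claim.

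*Part 2.* For any plan, the map $s\mapsto\big(\sum_a\rho(a)d(a,s)^2\big)^{1/2}$ is $1$-Lipschitz, by Minkowski's inequality. The map $x\mapsto(\gamma P-x^2)^+$ is $2\sqrt\gamma$-Lipschitz. So $V(\cdot,\gamma)$ is $2\sqrt\gamma$-Lipschitz with respect to $d$. By the equality in (1), $y$ is $\Lambda$-Lipschitz.

Under $q=y$ and cost $Kd^2$, a type $(s,\gamma)$ that submits $a$ satisfies

$$Kd(a,s)^2\le\gamma[y(a)-y(s)]\le\gamma\Lambda\,d(a,s).$$

Hence $0\le y(a)-y(s)\le\gamma\Lambda^2/K$. Averaging over $\gamma$ completes the proof. ∎
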